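\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sml}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[A topological bound for the Huber constant]{A topological bound for the Huber constant, and its exact value for the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a cofinite Fuchsian group and let $M=\Gamma\backslash\HH$. The Huber constant $C_M$ is the least constant for which the prime geodesic theorem
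$$
\Big|\pi_M(x)-\sum_{\lambda_j\le 1/4}\li(x^{s_j})\Big|\le C_M\frac{x^{3/4}}{\log x}
$$
holds for all $x>1$. We prove that $C_M\le 440(2g_M+n_M)$, where $g_M$ is the genus of $M$ and $n_M$ is the total number of cusps and cone points. In particular $C_M$ is at most an absolute constant times the area, whatever the systole, diameter, spectral gap or orders of the cone points. The linear growth cannot be improved. For $\PSL(2,\ZZ)$ we determine the Huber constant exactly: it equals $(\li(v)-1)v^{-3/4}\log v=2.0854\ldots$, where $v=7+4\sqrt3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma\subset\PSL(2,\RR)$ be a cofinite Fuchsian group, and let $M=\Gamma\backslash\HH$ be the quotient orbifold, of area $|M|$. Write $l(\gamma)$ for the translation length of a hyperbolic element $\gamma$, and $\pi_M(x)$ for the number of primitive hyperbolic conjugacy classes with $e^{l(\gamma)}\le x$. Let $0=\lambda_0<\lambda_1\le\cdots$ be the $L^2$-eigenvalues of the Laplacian on $M$, listed with multiplicity. For $\lambda_j\le\frac14$ put $s_j=\frac12+\sqrt{\frac14-\lambda_j}$, and let $\li(x)=\int_2^x du/\log u$. The \emph{prime geodesic theorem} of Huber and Selberg, with the error term found in \cite{Randol}, says that
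$$
C_M=\sup_{x>1}\ \frac{\log x}{x^{3/4}}\ \Big|\pi_M(x)-\sum_{\lambda_j\le1/4}\li(x^{s_j})\Big|
$$
is finite. This number is the \emph{Huber constant}. It enters the estimates for analytic invariants in Arakelov theory; see for instance \cite{JK}.

Friedman, Jorgenson and Kramer \cite{FJK} gave an algorithm that bounds $C_M$ from above. Its input includes the length of the shortest closed geodesic, the first positive eigenvalue, the diameter of a compact part of a fundamental domain, the elliptic angles, and the poles of the scattering determinant. Its output tends to infinity when $M$ degenerates. For the modular group they stated the bound $16{,}607{,}349{,}020{,}658$, and asked whether it could be brought closer to the numerical evidence. The purpose of this paper is to show that none of this geometric and spectral input is needed, and to find the true value for the modular group.

\subsection*{Main results}
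Let $g_M$ be the genus of $M$, and let $n_M$ be the number of cusps plus the number of cone points. The first result is proved as Theorem~\ref{thmMain} and Proposition~\ref{propSharp}.

\begin{thm*}
For every cofinite Fuchsian group,
$$
C_M\le 440\,(2g_M+n_M)\le 440\Big(\frac{|M|}{\pi}+4\Big).
$$
In every genus $g_M\ge2$ there is a closed hyperbolic surface with $C_M\ge \frac4e(g_M-1)$.
\end{thm*}

Thus the Huber constant is bounded on every moduli space. Since $|M|\ge\pi/21$, it is at most an absolute multiple of the area, and this is the correct order of magnitude for a bound in terms of the area. The second result is Theorem~\ref{thmModular}.

\begin{thm*}
Let $\Gamma=\PSL(2,\ZZ)$ and $v=7+4\sqrt3$. Then
$$
C_M=\frac{(\li(v)-1)\log v}{v^{3/4}}=2.0854\ldots .
$$
\end{thm*}

\subsection*{Connection to existing literature}
Avdispahi\'c \cite{Av21} corrected and sharpened the algorithm of \cite{FJK}, obtaining $224{,}615{,}135$ for the modular group. In the recent preprint \cite{Av26} he gave a new algorithm, again based on data attached to the individual group, which brings the modular bound below $5.5$. He also found there that the supremum defining the modular Huber constant, when restricted to $1<x\le10^5$, is the number in our second theorem. The lower bound in that theorem is therefore due to him. What is new is that no $x$ gives a larger value. Our proof does not use his computation.

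Uniformity in $M$ has been studied for closed surfaces. Wu and Xue \cite{WX} proved the prime geodesic theorem with error term
$$
O\Big(g_M\frac{x^{5/6}}{\log x}+g_M\frac{x^{2/3}}{\log x}\max\Big\{0,\log\frac{1}{\operatorname{sys}(M)\,x^{1/6}}\Big\}\Big)\qquad(x>2)
$$
and an absolute implied constant, where $\operatorname{sys}(M)$ is the systole. Jorgenson, Smajlovi\'c and Spilioti \cite{JSS}, who also allow multiplier systems, obtained the exponent $3/4$ for the Chebyshev function with a constant involving $g_M/\operatorname{sys}(M)$ and $1/(1-s_1)$. Our first theorem has the exponent $3/4$, involves neither the systole nor $s_1$, and allows cusps and torsion.

Several of our tools are classical. We smooth the counting function and use its monotonicity, as in \cite{Randol} and \cite{FJK}. We count small eigenvalues by Buser's argument with geodesic triangles \cite[Chapter 8]{Buser}; topological bounds for general Fuchsian groups go back to Zograf \cite{Zograf}. The decay of eigenfunctions in the thin part is proved by Agmon's method \cite{Agmon}.

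\subsection*{Outline}
The usual proof estimates the spectral side of the trace formula in absolute value. This cannot be uniform in $M$, because a closed geodesic of small length $l$ produces about $\log(1/l)$ eigenvalues in each unit interval of the spectral parameter. However, a geodesic of length at most $\log x$ cannot go deep into a collar unless it winds along the core. We therefore cut off collars, cones and cusps at a depth depending on $x$, much as Selberg cuts off the cusps, and we do not pass to the limit. The resulting spectral measure is still positive, and it satisfies a bound that depends only on $x$ and the topology. The scattering matrix never appears.

In \S\ref{secPrelim} we collect lemmas on test functions, thin parts and small eigenvalues. In \S\ref{secTrace} we derive the truncated trace formula. In \S\ref{secSpec} we bound its spectral counting function, and give a sharper spectral estimate for the modular group. In \S\ref{secHuber} we prove the general bound, and in \S\ref{secModular} we treat $\PSL(2,\ZZ)$.

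\subsection*{Concluding remarks}
The factor $440$ is not optimal, and we do not determine the best one. For an individual group of small area, an algorithm adapted to that group may give a smaller number. The proof of the general bound uses no machine computation. The proof for the modular group uses the rigorous computer-assisted results of \cite{BP} and \cite{BSV} quoted in \S\ref{secSpecMod}, together with class numbers of discriminants below $4096$.

\section{Preliminary lemmas}\label{secPrelim}

\subsection{Notation}
Put $\kappa=2g_M+n_M$. By the Gauss--Bonnet formula,
\begin{equation}\label{eqGB}
|M|\le2\pi\kappa,\qquad \kappa\le |M|/\pi+4 .
\end{equation}
For $x>1$ we always write
$$
T=\log x,\qquad y=x^{1/4},\qquad V=\frac{x^{3/4}}{\log x}.
$$
Note that $V\ge 3e/4>2$ and $V\ge 1/T$. An eigenvalue is \emph{small} if $\lambda_j\le\frac14$. We then put $\beta_j=s_j-\frac12$, and we let $\sml$ be the number of small eigenvalues. Hyperbolic distance is denoted by $d$. In a pair of test functions $g,h$ we always have $h(r)=\int_\RR g(u)e^{iru}\,du$.

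A hyperbolic element $\gamma$ is a positive power of a unique primitive element $\gamma_0$, and we put $\Lambda(\gamma)=l(\gamma_0)$. We call $\gamma$ \emph{short} if $l(\gamma_0)\le 7/8$, and \emph{long} otherwise. Define
$$
\Pi(t)=\sum_{\{\gamma\}\ \mathrm{long},\ l(\gamma)\le t}\frac{\Lambda(\gamma)}{l(\gamma)},
$$
where the sum is over conjugacy classes. A $k$-th power of a primitive class has weight $1/k$ in this sum.

\subsection{Test functions}
Let
$$
f(u)=\frac{2\sinh(u/2)}{u}=\int_{-1/2}^{1/2}e^{\sigma u}\,d\sigma,
\qquad S(t)=\int_0^t\frac{2\sinh u}{u}\,du .
$$
The standard relation between the exponential integrals reads
\begin{equation}\label{eqSli}
S(t)=\li(e^t)+c_0+\int_t^\infty\frac{e^{-u}}{u}\,du\qquad(t>0),
\end{equation}
where $c_0=1.0451\ldots$ is the principal value of $\int_0^2du/\log u$. For $t>0$ let $g_t(u)=f(u)$ if $|u|\le t$, and $g_t(u)=0$ otherwise. Then
\begin{equation}\label{eqht}
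\sum_{\{\gamma\}\ \mathrm{long}}\frac{\Lambda(\gamma)\,g_t(l(\gamma))}{2\sinh(l(\gamma)/2)}=\Pi(t),
\qquad
h_t(r)=2\int_{-1/2}^{1/2}\frac{\sinh(wt)}{w}\,d\sigma\quad(w=\sigma+ir).
\end{equation}

\begin{lem}\label{lemTest}
For $t>0$ the following hold.
\begin{enumerate}
\item $0\le f'(t)\le\min\{\frac12f(t),\frac16\sinh(t/2)\}$.
\item $h_t(i\beta)=2\int_0^tf(u)\cosh(\beta u)\,du=S(st)+S((1-s)t)$, where $s=\frac12+\beta$.
\item $S(t)\le 4t^{-1}\sinh t$, and $|h_t(r)|\le f(t)\min\{8,2/|r|\}$ for real $r$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds $0\le f'\le f/2$ follow from the integral representation of $f$. The other bound in (1) follows from $\coth u-1/u\le u/3$. Part (2) follows from $2\sinh(u/2)\cosh(\beta u)=\sinh(su)+\sinh((1-s)u)$. Comparing power series gives $tS(t)\le4(\cosh t-1)\le 4\sinh t$. Hence $|h_t(r)|\le h_t(0)=2S(t/2)\le 8f(t)$. Finally, $|\sinh(wt)|\le\cosh(\sigma t)$ and $|w|\ge|r|$ in \eqref{eqht} give $|h_t(r)|\le 2f(t)/|r|$.
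\end{proof}

\subsection{Elements of small displacement}
For a nontrivial $P\in\Gamma$ and $z\in\HH$ define
$$
\delta_P(z)=\begin{cases}
\sinh(l(P)/2)\cosh r&\text{if $P$ is hyperbolic},\\
\sin\theta\,\cosh r&\text{if $P$ is a rotation through $\pm2\theta$, $0<\theta\le\pi/2$},\\
|b|/(2\I z)&\text{if $P$ is parabolic, in a coordinate with $Pz=z+b$}.
\end{cases}
$$
Here $r$ is the distance from $z$ to the axis or to the fixed point of $P$. In each case $\log\delta_P$ is $1$-Lipschitz. By \cite[\S7.35]{Beardon}, $\sinh\frac12d(z,Pz)$ equals $\sin\theta\sinh r$ in the elliptic case, and equals $\delta_P(z)$ in the other two cases. In particular
\begin{equation}\label{eqDelta}
\delta_P(z)\le\cosh\tfrac12d(z,Pz).
\end{equation}
Every nontrivial element of $\Gamma$ lies in a unique maximal cyclic subgroup, namely its centralizer. By a \emph{generator} we mean a generator of such a subgroup; if the subgroup has finite order $q$, we require it to be a rotation through $\pm2\pi/q$.

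\begin{lem}\label{lemJor}
Let $P,Q\in\Gamma$ be nontrivial and not of order two, and let $z\in\HH$. Then $P$ and $Q$ lie in the same maximal cyclic subgroup in each of the following cases:
\begin{enumerate}
\item $4\delta_P(z)^2\,(1+4\delta_Q(z)^2)<1$;
\item $P$ and $Q$ are hyperbolic of length at most $7/8$, and both axes pass through $z$.
\end{enumerate}
\end{lem}

\begin{proof}
An elementary Fuchsian group is cyclic or infinite dihedral, so it is enough to show that $\av{P,Q}$ is elementary. If it is not, J{\o}rgensen's inequality \cite{Jorgensen} gives
\begin{equation}\label{eqJor}
|\tr^2P-4|+|\tr[P,Q]-2|\ge1 .
\end{equation}
In the disc model centred at $z$, write
$$
P=\begin{pmatrix}c+i\xi&\zeta\\ \bar\zeta&c-i\xi\end{pmatrix},\qquad c,\xi\in\RR,\quad c^2+\xi^2-|\zeta|^2=1,
$$
and use primes for the entries of $Q$. Then $|\zeta|=\sinh\frac12d(z,Pz)$, and therefore $\delta_P(z)=\max\{|\xi|,|\zeta|\}$. Moreover
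$$
\tr^2P-4=4(|\zeta|^2-\xi^2),\qquad
\tr[P,Q]-2=-\det(PQ-QP)=4|\xi\zeta'-\xi'\zeta|^2-4(\I\bar\zeta\zeta')^2 .
$$
So the left side of \eqref{eqJor} is at most $4\delta_P(z)^2+16\delta_P(z)^2\delta_Q(z)^2$, which settles (1). In case (2) we have $\xi=\xi'=0$, and the left side is at most $4\sinh^2\frac7{16}+4\sinh^4\frac7{16}=\sinh^2\frac78<1$.
\end{proof}

\subsection{Two counting lemmas}

\begin{lem}\label{lemShort}
There are at most $6g_M-6+2n_M$ short primitive classes. Hence the total number of cusps, cone points and short primitive classes is at most $3\kappa$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemJor}(2), distinct axes of short elements are disjoint. In particular, an elliptic element fixing a point of such an axis preserves the axis. If the stabilizer of the axis is cyclic, the axis therefore projects to a simple closed curve that misses the cone points. If the stabilizer is dihedral, the axis projects to a simple arc between two cone points of order two, and we replace the arc by the boundary of a thin neighbourhood of it. In both cases we get a simple closed curve representing a primitive translation along the axis.

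The curves from inequivalent axes are disjoint. They represent hyperbolic classes of $\Gamma$ that are distinct up to inversion. So on $M$ with its cone points removed they are pairwise non-homotopic, and none bounds a disc or a punctured disc. There are at most $3g_M-3+n_M$ such curves, and each accounts for at most two primitive classes.
\end{proof}

\begin{lem}\label{lemSmall}
We have $\sml\le2\kappa$.
\end{lem}

\begin{proof}
We first recall Buser's isoperimetric inequality. Let $D$ be a geodesic triangle and let $\Omega\subset D$ be a superlevel set of a smooth function, at a generic level. Then
\begin{equation}\label{eqIso}
\min\{|\Omega|,|D\setminus\Omega|\}\le\operatorname{length}(\partial\Omega\cap\operatorname{int}D).
\end{equation}
A triangle with ideal vertices is exhausted by compact ones, so to prove this we may assume $D$ compact. The level set consists of finitely many disjoint simple curves $c_i$, closed or with endpoints on $\partial D$. Each $c_i$ cuts off a piece $D_i$ that meets at most two sides of $D$. Let $r$ be the distance from a vertex common to these sides. The unit vector field $\nabla r$ is tangent to these sides and has divergence $\coth r\ge1$, so $|D_i|\le\operatorname{length}(c_i)$. Two points outside $\bigcup \overline{D_i}$ lie on the same side of every $c_i$, so either both or neither belong to $\Omega$. Thus $\bigcup\overline{D_i}$ contains $\Omega$ or its complement, and \eqref{eqIso} follows.

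Now let $\phi\in H^1(D)$ be smooth and real with mean zero, and let $c$ be a median of $\phi$. The coarea formula and \eqref{eqIso}, applied to the squares of the positive and negative parts of $\phi-c$, give $\int_D(\phi-c)^2\le2\int_D|\phi-c|\,|\nabla\phi|$. Consequently
$$
\int_D\Big(|\nabla\phi|^2-\frac14\phi^2\Big)\ge\frac{c^2|D|}{4}+\int_D\Big(|\nabla\phi|-\frac12|\phi-c|\Big)^2 .
$$
If the right side vanishes, then $|\nabla\phi|=|\phi|/2$. As $\phi$ has a zero, Gronwall's inequality then gives $\phi=0$ on $D$. So the left side is positive unless $\phi=0$ on $D$.

By the theorem of Fricke and Keen \cite{Keen}, $\Gamma$ has a geodesic fundamental polygon with at most $4g_M+2n_M=2\kappa$ sides. Cut it along diagonals into fewer than $2\kappa$ triangles. If $\sml>2\kappa$, some nonzero real linear combination $\phi$ of small eigenfunctions has mean zero on each triangle. Then $\int_M|\nabla\phi|^2>\frac14\int_M\phi^2$, which is impossible.
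\end{proof}

\section{A truncated trace formula}\label{secTrace}

Fix $L\ge1$ and put $\eta=\frac13e^{-L/2}$. Let
$$
\Theta=\{z\in\HH:\ \delta_P(z)<\eta\text{ for some generator }P\},\qquad M_L=\Gamma\backslash(\HH\setminus\Theta).
$$
The set $\Theta$ is open and $\Gamma$-invariant, and it contains a horodisc at every cusp. Hence $M_L$ is compact.

Call $g$ \emph{admissible} if it is even, is supported in $[-L,L]$, has a Lipschitz derivative, and $h(r)=O(|r|^{-3})$ in horizontal strips. By Abel inversion, the point-pair invariant with Selberg transform $h$ is
\begin{equation}\label{eqAbel}
k(z,z')=-\int_0^Lg'(t)\,k_t(z,z')\,dt,\qquad
k_t(z,z')=\frac1{2\pi}\Big(\sinh^2\frac t2-\sinh^2\frac{d(z,z')}2\Big)^{-1/2},
\end{equation}
where $k_t(z,z')=0$ if $d(z,z')\ge t$; see \cite[\S1.8]{Iwaniec}. Let $\phi_j$ be real orthonormal eigenfunctions, with $\lambda_j=\frac14+r_j^2$, and let $E_{\mathfrak a}$ be the Eisenstein series. The pre-trace formula \cite[Theorem 7.4]{Iwaniec} states that
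\begin{equation}\label{eqPre}
\sum_{\gamma\in\Gamma}k(z,\gamma z)=\sum_jh(r_j)\phi_j(z)^2+\sum_{\mathfrak a}\frac1{4\pi}\int_\RR h(r)\,|E_{\mathfrak a}(z,\tfrac12+ir)|^2\,dr,
\end{equation}
with absolute and locally uniform convergence. We integrate \eqref{eqPre} over $M_L$. After unfolding, a nontrivial class $\{\gamma\}$ with centralizer $\av P$ contributes the integral of $k(z,\gamma z)$ over $\av P\backslash(\HH\setminus\Theta)$.

We need the integral $I_\gamma(t)$ of $k_t(z,\gamma z)$ over the whole of $\av P\backslash\HH$. Let $\gamma=P^n$. Integration in Fermi, polar and horocyclic coordinates, respectively, gives
\begin{equation}\label{eqOrb}
I_\gamma(t)=\begin{cases}
\dfrac{l(P)}{2\sinh(l(\gamma)/2)}\ \text{ if }l(\gamma)<t,\text{ and }0\text{ otherwise}&\text{($P$ hyperbolic)},\\[3mm]
\dfrac1{q\sin\theta}\arctan\dfrac{\sinh(t/2)}{\sin\theta},\quad\theta=\dfrac{\pi|n|}q&\text{($P$ of order $q$, $|n|\le q/2$)},\\[3mm]
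\dfrac1{2|n|}&\text{($P$ parabolic)}.
\end{cases}
\end{equation}

\subsection*{Identity term}
The identity contributes
\begin{equation}\label{eqId}
-\frac{|M_L|}{2\pi}\int_0^L\frac{g'(t)}{\sinh(t/2)}\,dt=\frac{|M_L|}{2\pi}\int_0^\infty h(r)\,r\tanh(\pi r)\,dr,
\end{equation}
and $|M_L|/2\pi\le\kappa$ by \eqref{eqGB}.

\subsection*{Long hyperbolic terms}
These are not affected by the truncation.

\begin{lem}\label{lemLong}
A long class $\{\gamma\}$ contributes $\Lambda(\gamma)g(l(\gamma))/(2\sinh(l(\gamma)/2))$.
\end{lem}

\begin{proof}
By \eqref{eqAbel} and \eqref{eqOrb} it suffices to show that $d(z,\gamma z)\le L$ implies $z\notin\Theta$. Suppose that $d(z,\gamma z)\le L$ and $\delta_P(z)<\eta$ for a generator $P$. Then $P$ does not have order two, and
$$
4\delta_P(z)^2(1+4\delta_\gamma(z)^2)\le4\eta^2(1+4\sinh^2(L/2))\le4\eta^2e^L<1 .
$$
By Lemma~\ref{lemJor}, $\gamma$ is a power of $P$. So $l(P)>7/8$ and $\delta_P(z)>\sinh\frac7{16}>\eta$, a contradiction.
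\end{proof}

\subsection*{Parabolic, elliptic and short hyperbolic terms}
The three types can be estimated together.

\begin{lem}\label{lemElem}
The parabolic, elliptic and short hyperbolic classes contribute $-\int_0^Lg'(t)E(t)\,dt$, where $E$ does not depend on $g$ and
$$
0\le E(t)\le\begin{cases}\kappa\,(9.7+1.5L)&(0<t\le7/8),\\ \kappa\,(9.4+3L)&(0<t\le L).\end{cases}
$$
\end{lem}

\begin{proof}
Let $E(t)$ be the sum, over these classes, of the integrals of $k_t(z,\gamma z)\ge0$ over $\av P\backslash(\HH\setminus\Theta)$. By Lemma~\ref{lemShort} the classes fall into at most $3\kappa$ families $\{P^n\}$. Here $n\neq0$ for a cusp; $n\ne0$ and $-q/2<n\le q/2$ for a cone point of order $q$; and $n\ge1$ for a short primitive class.

In each case $\delta_{P^n}\ge\frac2\pi|n|\,\delta_P$. If $z\notin\Theta$ and $d(z,P^nz)<t$, then \eqref{eqDelta} gives
$$
|n|\le N:=\frac{\pi\cosh(t/2)}{2\eta}.
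$$
By \eqref{eqOrb}, the term $P^n$ is at most $1/n$ in the hyperbolic case and at most $1/(2|n|)$ in the parabolic case. Since $1/\sin\theta\le1/\theta+1-2/\pi$ on $(0,\pi/2]$, it is at most $1/(2|n|)+(\pi/2-1)/q$ in the elliptic case. Each family therefore contributes at most
$$
\sum_{1\le n\le N}\frac1n+\frac\pi2-1\le\frac\pi2+\log N\le3.13+\frac L2+\log\cosh\frac t2 .
$$
The stated bounds follow from $\log\cosh\frac7{16}<0.1$ and $\log\cosh\frac t2\le\frac t2$. The formula for the contribution follows from \eqref{eqAbel} and Fubini's theorem.
\end{proof}

\subsection*{Spectral terms}
For a small eigenvalue put $m_j=\int_{M_L}\phi_j^2$. The other eigenvalues and the continuous spectrum contribute $\int h\,d\mu$, where $\mu$ is a positive measure on $[0,\infty)$ that depends on $L$ but not on $g$. The next lemma controls the mass that a small eigenfunction loses in the truncation.

\begin{lem}\label{lemAgmon}
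We have $0\le1-m_j\le\cosh^{-2}(\beta_jL/2)$. Consequently
$$
0\le(1-m_j)\,h_t(i\beta_j)\le16f(t)\qquad(0<t\le L).
$$
\end{lem}

\begin{proof}
For a generator $P$, the quotient $\av P\backslash\HH$ carries a vector field $X$ with $|X|\le1$ and $\operatorname{div}X=1$. One may take $\tanh(r)\,\partial_r$ in the hyperbolic case, $\tanh(r/2)\,\partial_r$ in the elliptic case, and the unit field pointing away from the cusp in the parabolic case. For compactly supported $\psi$ we get $\int\psi^2=-2\int\psi\,X\psi\le2\|\psi\|\,\|\nabla\psi\|$. By density,
\begin{equation}\label{eqHardy}
\frac14\int\psi^2\le\int|\nabla\psi|^2
\end{equation}
for all $\psi\in H^1(\av P\backslash\HH)$.

Let $U_P=\{\delta_P<1/3\}$; it is empty if $P$ has order two. By Lemma~\ref{lemJor}(1), the sets $U_P$ belonging to distinct maximal cyclic subgroups are disjoint. The normalizer of $\av P$ in $\Gamma$ contains $\av P$ with index one or two, and $\av P\backslash U_P$ covers its image in $M$ with that degree. Hence \eqref{eqHardy} also holds for every $\psi\in H^1(M)$ that vanishes outside the image of $\bigcup U_P$.

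Write $\phi=\phi_j$ and $\beta=\beta_j$. For the first assertion we may assume $\beta>0$. Define
$$
\rho(z)=\min\Big\{\frac L2,\ \log\frac1{3\delta_P(z)}\Big\}\quad\text{on }U_P,\qquad \rho=0\quad\text{elsewhere}.
$$
This is a $1$-Lipschitz function on $M$, equal to $L/2$ on $M\setminus M_L$. Put $\chi=\sinh(\beta\rho)$. Testing the eigenvalue equation against $\chi^2\phi$ gives
$$
\int_M|\nabla(\chi\phi)|^2=\Big(\frac14-\beta^2\Big)\int_M\chi^2\phi^2+\int_M|\nabla \chi|^2\phi^2 .
$$
Together with \eqref{eqHardy} for $\psi=\chi\phi$, this yields
$$
\beta^2\int_M\chi^2\phi^2\le\int_M|\nabla \chi|^2\phi^2\le\beta^2\int_{\{0<\rho<L/2\}}(1+\chi^2)\phi^2 .
$$
Thus $b=\int_{\{\rho=L/2\}}\phi^2$ satisfies $b\sinh^2(\beta L/2)\le1-b$. Since $1-m_j\le b$, the first assertion follows. For $u\le L$ we have $\cosh(\beta u)\le2\cosh^2(\beta L/2)$, so Lemma~\ref{lemTest} gives $(1-m_j)h_t(i\beta)\le2h_t(0)\le16f(t)$.
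\end{proof}

Collecting the terms, we have proved the following.

\begin{prop}\label{propTrace}
Let $\Phi(t)=\dfrac{|M_L|}{2\pi\sinh(t/2)}+E(t)$. For every admissible $g$,
$$
\sum_{\lambda_j\le1/4}m_j\,h(i\beta_j)+\int h\,d\mu
=\sum_{\{\gamma\}\ \mathrm{long}}\frac{\Lambda(\gamma)\,g(l(\gamma))}{2\sinh(l(\gamma)/2)}-\int_0^Lg'(t)\Phi(t)\,dt .
$$
\end{prop}

\section{Explicit bounds for the spectral counting function}\label{secSpec}

\subsection{The truncated spectral measure}

\begin{lem}\label{lemCount}
For $R\ge4$,
$$
\mu([0,R])\le\kappa\,\big(1.53R^2+(6.3+L)R\big).
$$
\end{lem}

\begin{proof}
Let $b=7/(2R)\le7/8$, and let $g$ be the fourfold convolution of the uniform probability density on $[-b/4,b/4]$. Then $g$ is admissible, is supported in $[-b,b]$ and decreases on $[0,b]$, and
$$
h(r)=\Big(\frac{\sin(br/4)}{br/4}\Big)^4,\qquad g(0)=\frac4{3b},\qquad\int_0^\infty r\,h(r)\,dr=\frac{16\log2}{b^2}.
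$$
In Proposition~\ref{propTrace} the long classes do not contribute, and $h\ge0$ on the real and imaginary axes. By \eqref{eqId} and Lemma~\ref{lemElem},
$$
\int h\,d\mu\le\kappa\Big(\frac{64\log2}{49}R^2+\frac{8}{21}(9.7+1.5L)R\Big).
$$
On $[0,R]$ we have $h\ge(\frac87\sin\frac78)^4>0.592$, and the lemma follows.
\end{proof}

\subsection{Explicit estimate for the modular group}\label{secSpecMod}
In this subsection $\Gamma=\PSL(2,\ZZ)$ and there is no truncation. We use two published facts. First, the least positive eigenvalue has $r_1=9.53\ldots$; see \cite{BSV} and \cite[Corollary 1.2]{BP}. Second, Booker and Platt \cite[Theorem 1.1]{BP} proved that the counting function $N(r)=\#\{j\ge1:r_j\le r\}$ satisfies, for $R>1$,
\begin{equation}\label{eqBP}
\frac1R\int_0^R\Big(N(r)-\frac{r^2}{12}+\frac{2r}\pi\log\frac r{e\sqrt{\pi/2}}+\frac{131}{144}\Big)dr
\le\Big(1+\frac{6.59125}{\log R}\Big)\Big(\frac\pi{12\log R}\Big)^2 .
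\end{equation}

\begin{lem}\label{lemModSum}
For $a>0$,
$$
\sum_{j\ge1}\frac1{r_j(1+a^2r_j^2)^{3/2}}\le\frac1{6a}-\arcsinh\frac1{6a}\le\frac1{6a}-\log\frac1{3a}.
$$
\end{lem}

\begin{proof}
Put $N_1(R)=\int_0^RN(r)\,dr=\sum_{j\ge1}(R-r_j)_+$. We claim that $N_1(R)\le(R-6)_+^3/36$. For $R\le9.5$ the left side is zero. For $R\ge9.5$ the right side of \eqref{eqBP} is less than $0.054$, so
$$
N_1(R)\le\frac{R^3}{36}-\frac{R^2}\pi(\log R-1.726)-0.85R .
$$
Since $(R-6)^3/36=R^3/36-R^2/2+3R-6$ and $6\le0.65R$, we get
$$
\frac1{R^2}\Big(\frac{(R-6)^3}{36}-N_1(R)\Big)\ge\frac{\log R-1.726}\pi+\frac{3.2}R-\frac12 .
$$
The right side is smallest at $R=3.2\pi$, where it exceeds $0.003$. This proves the claim.

The function $W(r)=r^{-1}(1+a^2r^2)^{-3/2}$ is convex, because
$$
\frac{W''}{W}=\Big(\frac1r+\frac{3a^2r}{1+a^2r^2}\Big)^2+\frac1{r^2}-\frac{3a^2(1-a^2r^2)}{(1+a^2r^2)^2}\ge\frac{6a^2-3a^2}{1+a^2r^2}.
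$$
Therefore
$$
\sum_{j\ge1}W(r_j)=\int_0^\infty N_1W''\,dR\le\int_6^\infty\frac{(R-6)^3}{36}W''\,dR=\frac16\int_6^\infty(R-6)W\,dR=\frac1{6a}-\arcsinh\frac1{6a}.
$$
The last inequality of the lemma is $\arcsinh u\ge\log 2u$.
\end{proof}

\section{Bound for the Huber constant}\label{secHuber}

Let $\Gamma$ again be an arbitrary cofinite Fuchsian group.

\subsection{Application of the trace formula}
Given $x$, we take $L=T+1$ and $a=1/(4y)$. For a function $\varphi$ of $t$ define
$$
\av{\varphi}_\pm=\frac1{4a^2}\int_{-a}^a\int_{-a}^a\varphi(T\pm2a+u_1+u_2)\,du_1\,du_2 .
$$
This is an average over $t\in[T,T+1/y]$ for the upper sign, and over $t\in[T-1/y,T]$ for the lower sign. We assume $T\ge7/8$ for the upper sign and $T\ge2$ for the lower sign. In both cases $7/8\le t\le L$.

\begin{lem}\label{lemSmoothed}
Under these assumptions,
$$
\Big|\av{\Pi}_\pm-\sum_{\lambda_j\le1/4}m_j\av{h_t(i\beta_j)}_\pm\Big|\le424\,\kappa V .
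$$
If $T\ge16$, then $424$ may be replaced by $88$.
\end{lem}

\begin{proof}
Put $g=\av{g_t}_\pm$, so that $h=\av{h_t}_\pm$. Let $t_0=T\pm2a$ and $f^*=f(t_0)\cosh^2(a/2)$. Since $a<0.201$, Lemma~\ref{lemTest}(1) gives $f^*\le e^a\cosh^2(a/2)f(T)\le1.24f(T)$. For complex $w$ we have
$$
\av{e^{wt}}_\pm=e^{wt_0}\Big(\frac{\sinh aw}{aw}\Big)^2 .
$$
It follows that $\av f_\pm\le f^*$ and, by \eqref{eqht}, that $g$ is admissible and $|h(r)|\le2f^*/(a^2r^3)$ for $r>0$. Combining this with Lemma~\ref{lemTest}(3), we have
$$
|h(r)|\le f^*\omega(r),\qquad\omega(r)=\min\Big\{8,\ \frac2r,\ \frac{32y^2}{r^3}\Big\}.
$$
We apply Proposition~\ref{propTrace}, in which the long classes contribute $\av\Pi_\pm$.

Let $\mu^*(R)=\kappa(1.53R^2+(7.3+T)R)$ be the majorant from Lemma~\ref{lemCount}. The function $\omega$ is non-increasing, and $\int_4^\infty r\omega\,dr=16y-8$ and $\int_4^\infty\omega\,dr=1+T/2$. Integration by parts gives
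\begin{align*}
\int\omega\,d\mu&\le8\mu^*(4)+\int_4^\infty\omega\,d\mu^*
=\kappa\Big(1.53(112+32y)+(7.3+T)\big(33+\tfrac T2\big)\Big)\\
&\le\kappa\big(49y+413+37T+\tfrac12T^2\big).
\end{align*}

Next,
$$
-\int_0^Lg'\Phi\,dt=\Big\langle f(t)\Phi(t)-\int_0^tf'(u)\Phi(u)\,du\Big\rangle_\pm .
$$
Both terms inside the brackets are nonnegative. The function $E$ contributes at most $\kappa(9.4+3L)f(t)$ to each. The identity part of $\Phi$ contributes at most $2\kappa/t$ to the first and, by Lemma~\ref{lemTest}(1), at most $\kappa t/6$ to the second. Each of these is at most $2.3\kappa f(t)$. Hence $|\int_0^Lg'\Phi\,dt|\le\kappa f^*(14.7+3T)$.

As $f(T)=(1-e^{-T})V/y$, the quantity to be estimated is at most
$$
1.24\,\kappa V(1-e^{-T})\Big(49+\big(428+40T+\tfrac12T^2\big)e^{-T/4}\Big).
$$
The inequalities $(1-e^{-T})e^{-T/4}\le0.535$, $Te^{-T/4}\le4/e$ and $T^2e^{-T/4}\le64/e^2$ give the bound $424\kappa V$. For $T\ge16$ we have $(428+40T+\frac12T^2)e^{-T/4}<21.91$, which gives $88\kappa V$.
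\end{proof}

\subsection{The Huber constant}

\begin{thm}\label{thmMain}
For every cofinite Fuchsian group and all $x>1$,
$$
\Big|\pi_M(x)-\sum_{\lambda_j\le1/4}\li(x^{s_j})\Big|\le440\,(2g_M+n_M)\,\frac{x^{3/4}}{\log x}.
$$
\end{thm}

\begin{proof}
Write $\mathcal M(x)=\sum_{\lambda_j\le1/4}\li(x^{s_j})$. By Lemma~\ref{lemSmall}, \eqref{eqSli} and Lemma~\ref{lemTest}(3),
\begin{equation}\label{eqTrivM}
\mathcal M(x)\le2\kappa S(T)\le4\kappa x/T=4y\,\kappa V .
\end{equation}
By Lemma~\ref{lemTest}(2), for $0\le\beta\le\frac12$,
\begin{equation}\label{eqDer}
0\le\frac{\partial}{\partial t}h_t(i\beta)\le\frac{2\sinh t}{t}.
\end{equation}

\emph{Upper bound.} There are at most $3\kappa\le1.5\kappa V$ short primitive classes. If $T<7/8$, no other class is counted by $\pi_M(x)$, and $-\li(x^{s_j})\le1/\log(x^{s_j})\le2V$. So $\pi_M(x)-\mathcal M(x)\le6\kappa V$ in this case.

Let $T\ge7/8$. For $T\le t\le T+1/y$, \eqref{eqDer} gives $h_t(i\beta_j)-h_T(i\beta_j)\le e^{1/y}V\le2.24V$. By Lemma~\ref{lemTest} and \eqref{eqSli},
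$$
h_T(i\beta_j)-\li(x^{s_j})\le c_0+\frac2T+4f(T)\le(0.53+2+2.14)V .
$$
Hence $m_j\av{h_t(i\beta_j)}_+\le\li(x^{s_j})+7V$. Since $\Pi$ is non-decreasing, Lemmas~\ref{lemSmoothed} and~\ref{lemSmall} give
\begin{equation}\label{eqUpper}
\Pi(T)\le\av\Pi_+\le\mathcal M(x)+438\,\kappa V\qquad(T\ge7/8).
\end{equation}
As $\pi_M(x)\le\Pi(T)+1.5\kappa V$, the upper bound follows.

\emph{Lower bound.} If $T\le16$, then \eqref{eqTrivM} gives $\mathcal M(x)-\pi_M(x)\le4e^4\kappa V<220\kappa V$. Let $T\ge16$. For $T-1/y\le t\le T$, Lemma~\ref{lemAgmon} and \eqref{eqDer} give
$$
m_jh_t(i\beta_j)\ge h_T(i\beta_j)-V-16f(T)\ge\li(x^{s_j})-2V .
$$
By Lemma~\ref{lemSmoothed}, $\Pi(T)\ge\av\Pi_-\ge\mathcal M(x)-92\kappa V$.

It remains to remove the imprimitive classes. If $\pi^\flat(t)$ is the number of long primitive classes of length at most $t$, then $\Pi(T)=\sum_{k\ge1}\pi^\flat(T/k)/k$. Grouping the terms $k=2n$ and $k=2n+1$ shows that $\Pi(T)-\pi^\flat(T)\le\Pi(T/2)$. By \eqref{eqUpper} and \eqref{eqTrivM} at $\sqrt x$,
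$$
\Pi(T/2)\le\kappa V\big(8e^{-T/4}+876e^{-3T/8}\big)\le3\kappa V .
$$
Therefore $\pi_M(x)\ge\pi^\flat(T)\ge\mathcal M(x)-95\kappa V$.
\end{proof}

The bound in terms of the area follows from \eqref{eqGB}.

\subsection{The order of growth is optimal}

\begin{prop}\label{propSharp}
For every hyperbolic type $(g_M,n_M)$ there is a surface $M$ of that type, without cone points, such that $C_M\ge\frac4{3e}(3g_M-3+n_M)$.
\end{prop}

\begin{proof}
Choose Fenchel--Nielsen coordinates in which all $3g_M-3+n_M$ curves of a pants decomposition have length $4/3$. Each curve gives two primitive classes, so $\pi_M$ jumps by at least $2(3g_M-3+n_M)$ at $x=e^{4/3}$. The main term is continuous, so the jump is at most $2C_MV$, and $V=3e/4$ at this point.
\end{proof}

\section{The Huber constant for $\PSL(2,\ZZ)$}\label{secModular}

In this section $\Gamma=\PSL(2,\ZZ)$ and $\pi=\pi_M$ when used as a function. The only small eigenvalue is $\lambda_0$. A hyperbolic element of trace $n\ge3$ has $e^{l(\gamma)}=x_n$, where
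$$
x_n=\Big(\frac{n+\sqrt{n^2-4}}2\Big)^2,\qquad n^2-3<x_n<n^2-2 .
$$
Since $\log x_3>1.9$, all hyperbolic elements are long. Note that $x_4=7+4\sqrt3$. Put
$$
C=\frac{(\li(x_4)-1)\log x_4}{x_4^{3/4}}=2.0854\ldots,\qquad G_\pm(x)=\li(x)\pm C\,\frac{x^{3/4}}{\log x}.
$$

\subsection{The initial range}
For a positive non-square discriminant $D$, let $h^+(D)$ be the narrow class number of primitive binary quadratic forms of discriminant $D$, and let $\epsilon_D>1$ be the fundamental unit of norm $1$ in the order of discriminant $D$. By \cite{Sarnak}, the number of primitive hyperbolic classes of trace $n$ is
$$
\nu(n)=\sum_{\epsilon_D^2=x_n}h^+(D).
$$
The discriminants in this sum have the form $(n^2-4)/k^2$. The class numbers of real quadratic fields and the usual formula for the class number of an order give the values in Table~\ref{tabMult}. Those with $n\le24$ also appear in \cite{FJK}. Since $x_{64}<4096<x_{65}$, the table determines $\pi(x)$ for $x\le4096$.

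\begin{table}[ht]
\caption{The multiplicities $\nu(n)$ for $3\le n\le 64$}\label{tabMult}
\begin{tabular}{|r|rrrrrrrrrr|}
\hline
$n$&$+0$&$+1$&$+2$&$+3$&$+4$&$+5$&$+6$&$+7$&$+8$&$+9$\\
\hline
0&&&&1&2&2&3&2&4&2\\
10&6&3&4&4&6&4&6&4&7&4\\
20&10&2&12&4&4&8&12&5&8&8\\
30&14&4&8&4&16&8&8&8&18&4\\
40&16&8&12&12&8&6&16&10&14&4\\
50&28&7&18&8&12&12&16&8&24&8\\
60&12&10&28&8&16&&&&&\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Data for the modular group}\label{tabCheck}
\begin{tabular}{|l|rrrrrrrrrrr|}
\hline
$x$&$x_3$&$x_4$&$x_5$&$x_6$&$x_7$&$x_8$&$x_9$&$x_{10}$&$x_{12}$&$x_{14}$&$x_{16}$\\
\hline
$\pi(x)=$&1&3&5&8&10&14&16&22&29&39&49\\
$G_-(x)\le$&0&1&3&5&7&10&12&15&21&28&36\\
$G_+(x)\ge$&8&12&16&21&26&31&36&42&55&68&82\\
\hline\hline
$x$&$x_{19}$&$x_{22}$&$x_{26}$&$x_{30}$&$x_{35}$&$x_{40}$&$x_{46}$&$x_{52}$&$x_{59}$&4096&\\
\hline
$\pi(x)=$&64&88&116&151&191&245&307&388&476&550&\\
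$G_-(x)\le$&49&64&86&112&148&189&244&306&386&448&\\
$G_+(x)\ge$&106&132&170&211&268&331&413&502&616&703&\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{lemInitial}
For $1<x\le4096$ we have $G_-(x)\le\pi(x)\le G_+(x)$ and $\pi(x)\le x/4$.
\end{lem}

\begin{proof}
We have $TG_\pm'(x)=1\pm Ce^{-T/4}(\frac34-\frac1T)$. The factor $e^{-T/4}(\frac34-\frac1T)$ is at most $\frac14$ for $T\le2$ and at most $0.46$ for $T\ge2$. So $G_-$ increases on $(1,\infty)$, and $G_+$ increases on $[x_3,\infty)$.

For $x<x_3$ we have $\pi(x)=0$ and $G_-(x)\le G_-(x_3)\le0$. Also $G_+(x)\ge0$, because $\li(x)\ge-1/T$. If $x'<x''$ are consecutive points of Table~\ref{tabCheck}, the table shows that $G_-(x'')\le\pi(x')$ and $\pi(x'')\le G_+(x')$. Here $G_-(x_4)=1$ holds exactly, by the definition of $C$. Monotonicity now gives the first assertion on $[x',x'']$. The second follows from $4\pi(x_n)\le n^2-3$ for $3\le n\le 64$, which is read off from Table~\ref{tabMult}.
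\end{proof}

\subsection{Application of the trace formula}
Let $h$ be even and holomorphic in a strip $|\I r|\le\frac12+\varepsilon$, with $h(r)=O(|r|^{-2-\varepsilon})$ there. The trace formula for the modular group \cite[Proposition 2.1]{BP} becomes, after an integration by parts,
\begin{equation}\label{eqSTF}
h(\tfrac i2)+\sum_{j\ge1}h(r_j)=\sum_{\{\gamma\}}\frac{\Lambda(\gamma)\,g(l(\gamma))}{2\sinh(l(\gamma)/2)}+2\sum_{p^k}\frac{\log p}{p^k}\,g(2k\log p)-\int_0^\infty g'(t)J(t)\,dt .
\end{equation}
The sums on the right run over hyperbolic classes and over prime powers. With $\gamma_E$ denoting Euler's constant,
\begin{align*}
J(t)={}&\frac1{6\sinh(t/2)}+\frac12\arctan\Big(\sinh\frac t2\Big)+\frac4{3\sqrt3}\arctan\Big(\frac2{\sqrt3}\sinh\frac t2\Big)\\
&+\log2\pi+2\gamma_E+2\log(1-e^{-t/2}).
\end{align*}
For $t>0$ define
$$
F(t)=\Pi(t)+\sum_{p^k\le e^{t/2}}\frac{1-p^{-2k}}k,\qquad K(t)=f(t)J(t)-\int_0^tf'(u)J(u)\,du .
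$$
Thus $F(t)$ is the value of the two sums on the right of \eqref{eqSTF} at $g=g_t$.

\begin{lem}\label{lemK}
We have $0\le K(t)\le2.9+2\log t$ for $t\ge1$, and $|K(t)|\le3/t$ for $0<t\le1$.
\end{lem}

\begin{proof}
For $0<t\le1$ put $b=1-e^{-t/2}$. Then $6\sinh(t/2)\le8b$, so
$$
-1\le\frac1{8b}+2.99+2\log b\le J(t)\le5+\frac1{3t}.
$$
In the same range $0\le f'(t)\le t/11$. Since $f(1)J(1)=2.19\ldots$, it follows that $1<K(1)<2.3$. Next, $K'=fJ'$, that is,
$$
tK'(t)=1+e^{-t/2}-\frac16\coth\frac t2+\frac12\tanh\frac t2+\frac{4\sinh t}{3+6\cosh t}.
$$
For $t\ge1$ this lies between $0$ and $2+e^{-t/2}$. For $t\le1$ its absolute value is at most $3/t$. Now integrate from $1$, using $\int_1^\infty e^{-t/2}\,dt/t<0.6$.
\end{proof}

From now on $x\ge4096$, so that $y\ge8$ and $T>8.317$. Put
$$
U=\frac{\sqrt x}{T},\qquad a=\frac1{3y}\le\frac1{24}.
$$
We use a different average from the one in \S\ref{secHuber}, chosen to produce the weight in Lemma~\ref{lemModSum}:
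$$
[\varphi]_\pm=\frac12\int_0^\infty\varphi(T\pm aY)\,Y^2e^{-Y}\,dY=\int_\RR\varphi(t)\,\varrho_\pm(t)\,dt .
$$
Here $\varrho_\pm$ is a probability density, and $[e^{wt}]_\pm=e^{wT}(1\mp aw)^{-3}$ for $|\operatorname{Re}w|<1/a$. We extend $g_t$, $h_t$ and $F(t)$ to odd functions of $t\in\RR$. Then $F$ is non-decreasing on $\RR$, and $h_t(i/2)=S(t)$. By \eqref{eqht},
\begin{equation}\label{eqhpm}
[h_t(r)]_\pm=\int_{-1/2}^{1/2}\frac{e^{wT}(1\mp aw)^{-3}-e^{-wT}(1\pm aw)^{-3}}{w}\,d\sigma\qquad(w=\sigma+ir).
\end{equation}
This function of $r$ is even, holomorphic for $|\I r|\le1$, and $O(|r|^{-4})$ there. The corresponding function $g$ is $f(u)\int_{|u|}^\infty(\varrho_\pm(t)-\varrho_\pm(-t))\,dt$. So \eqref{eqSTF} gives
\begin{equation}\label{eqModMain}
[F]_\pm=[S]_\pm+Z_\pm-K_\pm,\qquad [F]_-\le F(T)\le[F]_+,
\end{equation}
where
$$
Z_\pm=\sum_{j\ge1}[h_t(r_j)]_\pm,\qquad K_\pm=\int_0^\infty\big(\varrho_\pm(t)-\varrho_\pm(-t)\big)K(t)\,dt .
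$$

\begin{lem}\label{lemModTerms}
For $x\ge4096$ the following hold.
\begin{enumerate}
\item $[S]_+\le S(T)+V+0.73U$ and $[S]_-\ge S(T)-V+0.53U$.
\item $|Z_+|\le V-\frac12\sqrt x+0.54U$ and $|Z_-|\le1.002V-\frac12\sqrt x$.
\item $K_+\ge0$ and $K_-\le3+2\log T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let
$$
\psi(\sigma)=\frac{1-(1+a\sigma)^{-3}}\sigma=3\int_0^a(1+b\sigma)^{-4}\,db .
$$
It is positive, decreasing and convex on $[-1,1]$. Since $a\le1/24$,
$$
3a-6a^2\le\psi(1)\le3a-5.58a^2,\qquad\psi(-1)\le3a+6.5a^2 .
$$
From $S(t)=\int_{-1}^1\sigma^{-1}(e^{\sigma t}-1)\,d\sigma$ we get
$$
[S]_+-S(T)=\int_{-1}^1e^{\sigma T}\psi(-\sigma)\,d\sigma\le\frac xT\,(3a+6.5a^2).
$$
For the other sign we bound $\psi$ by its chord and use $\int_{-1}^1(1-\sigma)e^{\sigma T}d\sigma\le x/T^2$:
$$
S(T)-[S]_-=\int_{-1}^1e^{\sigma T}\psi(\sigma)\,d\sigma\le\frac xT\Big(\psi(1)+\frac{\psi(-1)-\psi(1)}{2T}\Big)\le\frac xT\,(3a-4.8a^2).
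$$
Now use $3ax/T=V$ and $a^2x/T=U/9$.

(2) By \eqref{eqhpm}, for $r>0$,
$$
\big|[h_t(r)]_\pm\big|\le\frac2r\int_{-1/2}^{1/2}e^{\sigma T}\,|1\mp aw|^{-3}\,d\sigma .
$$
The quantity $(1+a^2r^2)^{3/2}|1\mp aw|^{-3}$ is always at most $(1-a/2)^{-3}\le1+1.6a\le1.07$. For the lower sign and $\sigma\ge0$ it is at most $1$. With $W(r)=r^{-1}(1+a^2r^2)^{-3/2}$ we therefore have
$$
\big|[h_t(r)]_+\big|\le2(1+1.6a)\,U\,W(r),\qquad\big|[h_t(r)]_-\big|\le2\Big(U+\frac{0.07}T\Big)W(r)\le2\,(1.002)\,U\,W(r).
$$
By Lemma~\ref{lemModSum}, $2U\sum_jW(r_j)\le U(y-2\log y)=V-\frac12\sqrt x$. Since $aV=U/3$, part (2) follows.

(3) The density $\varrho_+$ is supported in $[T,\infty)$, so $K_+\ge0$ by Lemma~\ref{lemK}. The density $\varrho_-$ is supported in $(-\infty,T]$, so the range $t\ge1$ contributes at most $2.9+2\log T$ to $K_-$. For $|t|\le1$ we have $Y=(T-t)/a\ge7/a\ge168$, and hence $|\varrho_-'(t)|\le Y^4e^{-Y}<10^{-60}$. By Lemma~\ref{lemK} the range $0<t\le1$ contributes less than $10^{-59}$.
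\end{proof}

\subsection{The exact value}

\begin{prop}\label{propTail}
For $x\ge4096$ we have $-2.08V\le\pi(x)-\li(x)\le2V$.
\end{prop}

\begin{proof}
By \eqref{eqSli}, $1\le S(T)-\li(x)\le1.05$. From \eqref{eqModMain} and Lemma~\ref{lemModTerms},
$$
\pi(x)\le F(T)\le\li(x)+2V+\big(1.05+1.27U-\tfrac12\sqrt x\big)\le\li(x)+2V .
$$
The last expression is less than $1024$ at $x=4096$, and its derivative is less than $1/4$ from there on. With Lemma~\ref{lemInitial} this shows that $\pi(u)\le u/4$ for every $u>1$.

In the other direction, \eqref{eqModMain} and Lemma~\ref{lemModTerms} give
\begin{equation}\label{eqFlow}
\li(x)-F(T)\le2.002V-\tfrac12\sqrt x-0.53U+2+2\log T .
\end{equation}
We must bound $F(T)-\pi(x)$, which has three parts.

The first part is $\Pi(T)-\pi(x)=\sum_{k\ge2}\pi(x^{1/k})/k$. Its terms vanish for $k>T/1.9$. There are thus at most $T/1.9-3\le y/5$ nonzero terms with $k\ge4$, and each is at most $y/16$. As $x^{1/3}\le\frac14\sqrt x$, the first part is at most
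$$
\frac{\sqrt x}8+\frac{x^{1/3}}{12}+\frac{y^2}{80}\le0.16\sqrt x .
$$

The second part comes from the primes $p\le\sqrt x$. By \cite[(3.6)]{RS}, there are fewer than $1.25506\,u/\log u$ primes up to $u$, for every $u>1$. So this part is at most $2.52U$.

The third part comes from the prime powers $p^k\le\sqrt x$ with $k\ge2$. Assign the weight $1/k$ of such a power to the integer $p^{\lfloor k/2\rfloor}\le y$. That integer is $2$, or odd and at least $3$, or a multiple of $4$. It receives a total weight of at most $\frac12+\frac13$, and in the last case at most $\frac14+\frac15$. So the third part is at most $\frac56\cdot\frac{y+1}2+\frac9{20}\cdot\frac y4\le0.6y$.

Adding these bounds to \eqref{eqFlow}, we obtain
$$
\li(x)-\pi(x)\le2.002V+\sqrt x\,\Big(\frac{1.99}T+\frac{0.6}y+\frac{2+2\log T}{\sqrt x}-0.34\Big).
$$
The expression in parentheses decreases with $x$, and it is less than $0.072$ at $x=4096$. Also $\sqrt x=VT/y\le1.04V$ for $x\ge4096$. Hence $\li(x)-\pi(x)\le2.077V$.
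\end{proof}

\begin{thm}\label{thmModular}
The Huber constant of $\PSL(2,\ZZ)$ is
$$
C_M=\frac{\big(\li(7+4\sqrt3)-1\big)\log(7+4\sqrt3)}{(7+4\sqrt3)^{3/4}}=2.0854\ldots .
$$
\end{thm}

\begin{proof}
Since $2.08<C$, Lemma~\ref{lemInitial} and Proposition~\ref{propTail} give $C_M\le C$. On $[x_3,x_4)$ we have $\pi(x)=1$, so $(\li(x)-\pi(x))/V$ tends to $C$ as $x$ increases to $x_4$. Hence $C_M\ge C$.
\end{proof}

\begin{thebibliography}{BSV06}

\bibitem[Ag82]{Agmon} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[Av21]{Av21} M. Avdispahi\'c, \emph{Effective bounds for Huber's constant and Faltings's delta function}, Math. Comp. \textbf{90} (2021), 2381--2414.

\bibitem[Av26]{Av26} M. Avdispahi\'c, \emph{Direct spectral majorants and an algorithm for bounding Huber's constant}, preprint (2026), arXiv:2611.32398.

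\bibitem[Be83]{Beardon} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[BP19]{BP} A. R. Booker and D. J. Platt, \emph{Turing's method for the Selberg zeta-function}, Comm. Math. Phys. \textbf{365} (2019), 295--328; arXiv:1710.00603.

\bibitem[BSV06]{BSV} A. R. Booker, A. Str\"ombergsson and A. Venkatesh, \emph{Effective computation of Maass cusp forms}, Int. Math. Res. Not. (2006), Art. ID 71281.

\bibitem[Bu92]{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem[FJK11]{FJK} J. S. Friedman, J. Jorgenson and J. Kramer, \emph{An effective bound for the Huber constant for cofinite Fuchsian groups}, Math. Comp. \textbf{80} (2011), 1163--1196; arXiv:1003.1652.

\bibitem[Iw02]{Iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Graduate Studies in Mathematics 53, American Mathematical Society, 2002.

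\bibitem[J{\o}76]{Jorgensen} T. J{\o}rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. \textbf{98} (1976), 739--749.

\bibitem[JK13]{JK} J. Jorgenson and J. Kramer, \emph{Effective bounds for Faltings's delta function}, arXiv:1312.2614.

\bibitem[JSS26]{JSS} J. Jorgenson, L. Smajlovi\'c and P. Spilioti, \emph{Asymptotics of the spectral determinant of the weighted Laplacian for a sequence of compact Riemann surfaces of infinitely growing volume}, preprint (2026), arXiv:2607.26779.

\bibitem[Ke66]{Keen} L. Keen, \emph{Canonical polygons for finitely generated Fuchsian groups}, Acta Math. \textbf{115} (1966), 1--16.

\bibitem[Ra84]{Randol} B. Randol, \emph{The Selberg trace formula}, Chapter XI in I. Chavel, \emph{Eigenvalues in Riemannian geometry}, Academic Press, 1984.

\bibitem[RS62]{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

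\bibitem[Sa82]{Sarnak} P. Sarnak, \emph{Class numbers of indefinite binary quadratic forms}, J. Number Theory \textbf{15} (1982), 229--247.

\bibitem[WX22]{WX} Y. Wu and Y. Xue, \emph{Prime geodesic theorem and closed geodesics for large genus}, arXiv:2209.10415.

\bibitem[Zo82]{Zograf} P. G. Zograf, \emph{Fuchsian groups and small eigenvalues of the Laplace operator}, Zap. Nauchn. Sem. LOMI \textbf{122} (1982), 24--29.

\end{thebibliography}

\end{document}
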